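\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Bertin and KGB groups]{A short proof of the classification of Bertin and KGB groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chinburg, Guralnick and Harbater classified the finite groups all of whose
faithful actions on $k[[t]]$ have vanishing Bertin obstruction, or vanishing
KGB obstruction, where $k$ is algebraically closed of characteristic $p$.
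We give a short proof of their theorem, for all $p$. The structure of a
Bertin group is read off from elements having one or two fixed points. The
converse rests on a parity property of conductors, which for $p=2$ comes from
the leading term of the trace of a Witt vector.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
\label{s:intro}

The subject of this paper is a pair of obstructions to lifting group actions
from characteristic $p$ to characteristic $0$. Fix an algebraically closed
field $k$ of characteristic $p>0$. A {\it local action} of a finite group $G$
is an injective homomorphism $\phi:G\to\Aut_k(k[[t]])$. A group with a local
action has the form
\[
G=P\rtimes C,\qquad P \text{ a $p$-group},\qquad
C=\langle c\rangle \text{ of order prime to } p,
\]
and $G$ will always denote a group of this form. The local lifting problem
asks whether $\phi$ is the reduction of an action on $R[[t]]$, for a complete
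discrete valuation ring $R$ of characteristic $0$ with residue field $k$.

For $1\ne g\in G$ put $i(g)=\mathrm{ord}_t(\phi(g)t-t)$. The Artin character
$a_\phi$ takes the value $-i(g)$ at $g\ne1$ and is orthogonal to the trivial
character. By \cite[Thm.~1.4.1]{Katz}, $\phi$ also determines a $G$-cover
$Y\to\PP^1_k$, the {\it Katz--Gabber cover}. This cover is totally ramified
over $\infty$ with local action $\phi$, has $C$ as an inertia group over $0$,
and is \'etale elsewhere.

\begin{dfn}[\cite{Bertin}, \cite{CGH2}]
\label{dfn:main}
The {\it Bertin obstruction} of $\phi$ vanishes if there is a finite $G$-set
$S$, all of whose stabilizers are cyclic and non-trivial, such that
$\#S^g=i(g)$ for all $g\neq1$. The {\it KGB obstruction} of $\phi$ vanishes if,
over some field of characteristic $0$, there is a $G$-cover $X\to\PP^1$ of
smooth projective geometrically irreducible curves such that $X/H$ and $Y/H$
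have equal genus for each subgroup $H\subset G$. One calls $G$ a {\it Bertin
group} (resp.\ a {\it KGB group}) for $k$ if the corresponding obstruction
vanishes for every local action of $G$.
\end{dfn}

Both obstructions vanish when $\phi$ lifts. Our purpose is to give a simpler
proof of the following result.

\begin{thm}[Chinburg, Guralnick, Harbater {\cite[Thm.~1.2]{CGH2}}]
\label{thm:main}
The following conditions on $G=P\rtimes C$ are equivalent.
\begin{enumerate}
\item[a.] $G$ is a KGB group for $k$.
\item[b.] $G$ is a Bertin group for $k$.
\item[c.] $G$ is cyclic; or $G$ is dihedral of order $2p^n$ with $n\ge1$; or
$p=2$ and $G$ is $A_4$ or a generalized quaternion group of order $2^m\ge16$.
\end{enumerate}
\end{thm}

Here the Klein four group counts as dihedral.

The only earlier proof of the whole theorem known to us is that of
\cite{CGH2}. It starts from twelve types of forbidden quotient groups found
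in \cite{CGH1}, and rules them out using a M\"obius formula for $a_\phi$ and
extensions with prescribed ramification. The quaternion and semi-dihedral
groups are handled by descending to a quasi-finite residue field, applying
class field theory, and computing in unit groups. The group $\SL_2(3)$ has its
own analysis. Some of that work also serves the results of \cite{CGH2} on
almost Bertin and weak Bertin groups, which we do not discuss.

Several cases of (c)$\Rightarrow$(a) also follow from much deeper lifting
theorems, namely \cite{OW} and \cite{Pop} for cyclic groups and \cite{Obus} for
$A_4$. The recent preprint \cite{Hayashi} on lifting dihedral actions for odd
$p$ uses Theorem~\ref{thm:main} as an input. No lifting theorem can give the
quaternion case, because some quaternion actions do not lift \cite{BW}.

There are two main simplifications here. The first is that the normalizer of
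$\langle g\rangle$ permutes $S^g$, and so has a cyclic subgroup of index at
most $i(g)$. Applied with $i(g)=1$ and $i(g)=2$, this replaces the lists of
forbidden quotients and their case analysis. The second concerns quaternion
groups. Both the congruence and the inequality needed for them follow from
the three short assertions of Lemma~\ref{lem:breaks}, with no class field
theory and no computation with units. We use only standard ramification
theory, the conductor formula for Witt vectors, Riemann's existence theorem,
and textbook facts about finite groups.

No result of \cite{CGH1} or \cite{CGH2} is assumed, but a number of
ingredients are taken from them. (Item numbers in \cite{CGH2} refer to the
arXiv version.) Proposition~\ref{prop:criterion} is a variant of
\cite[Prop.~2.1, Thm.~4.2]{CGH2}, and the tuples in \S\ref{s:proof} have the
same shape as those of \cite[\S14, \S17]{CGH2}. The conclusion of
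Lemma~\ref{lem:tools}(c) appears in \cite[Prop.~7.1]{CGH2} and goes back to
Green and Matignon \cite{GM}. Translations of the line and the supersingular
elliptic curve serve as test cases in \cite[Ex.~2.12]{CGH1}.
Proposition~\ref{prop:embed} is a case of \cite[Lemma~2.10]{CGH1}, and twisting
by a very ramified cocycle is the method of \cite[Appendix~1]{CGH2}.
Lemma~\ref{lem:breaks}(b) is proved by class field theory in
\cite[Cor.~15.5, Lemma~15.8]{CGH2}; our trace plays the role of the transfer
used there. For dihedral groups the parity statement is also an instance of
Serre's theorem on conductors of real characters \cite{SerreReal}.

The paper is arranged as follows. In \S\ref{s:obs} we express both
obstructions through conductors and prove (a)$\Rightarrow$(b). The implication
(b)$\Rightarrow$(c) occupies \S\ref{s:reduce} and \S\ref{s:not}. In
\S\ref{s:cond} we study the conductors of dihedral and quaternion actions, and
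in \S\ref{s:proof} we deduce (c)$\Rightarrow$(a). The Appendix proves the one
fact about embedding problems that we need.

\section{The Bertin and KGB obstructions.}
\label{s:obs}

\begin{notn}
Given a local action, put $E=k((t))$ and $K=E^G$. Then $K$ is again a field of
Laurent series over $k$; let $\Gamma$ be its absolute Galois group. We regard
local actions as continuous surjections $\rho:\Gamma\to G$. For a complex
representation $V$ of $G$, let $f(V)=\langle a_\phi,V\rangle$ be its Artin
conductor, and put
\[
r(g,V)=\dim V-\dim V^g\qquad(g\in G).
\]
We write $1_H^G$ for the permutation character of $G/H$, and $\Phi(P)$ for the
Frattini subgroup of $P$.
\end{notn}

The following facts are standard; see \cite[Chaps.~IV, VI]{corps}.
\begin{enumerate}
\item[(R1)] One has $i(g)=1$ for $g\notin P$, and $i(g)\ge2$ for $1\ne g\in P$.
If $N$ is normal in $G$, the function $\bar\imath$ of the action of $G/N$ on
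$E^N$ is given on each non-trivial coset by the mean of $i$ over that coset.
\item[(R2)] If $G^s=\rho(\Gamma^s)$ are the upper ramification groups, then
\[
f(V)=\frac1{\#G}\sum_{g\ne1}i(g)\bigl(\dim V-\mathrm{tr}(g|V)\bigr)
=\int_{-1}^\infty \mathrm{codim}\,V^{G^s}\,ds .
\]
Thus $f(V)$ depends only on $V$ as a representation of $\Gamma$. If $V$ is
irreducible and non-trivial, then $f(V)=(s+1)\dim V$, where $s$ is the largest
number such that $G^s$ acts non-trivially. We call $s$ the {\it break} of $V$.
The trivial character is assigned break $0$.
\item[(R3)] If $\chi$ is a character of degree one of a subgroup $H$, then
$f(\Ind_H^G\chi)$ is the conductor of $\chi$ over $E^H$ plus the valuation of
the discriminant of $E^H/K$.
\item[(R4)] If $p=2$, the breaks of the quadratic characters of $\Gamma$ are
exactly the odd positive integers. Hence quadratic characters have even
conductor, and $i(g)$ is even for every involution $g$.
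\end{enumerate}

\begin{prop}
\label{prop:criterion}
Let $\phi$ be a local action of $G$.
\begin{enumerate}
\item[a.] The Bertin obstruction vanishes if and only if there are
$g_1,\dots,g_m\in G$ such that
\begin{equation}
\label{eq:B}
f(V)=\sum_l r(g_l,V)\quad\text{for all }V.
\end{equation}
\item[b.] The KGB obstruction vanishes if and only if there are generators
$g_1,\dots,g_m$ of $G$ with $g_1\cdots g_m=1$ such that
\begin{equation}
\label{eq:K}
f(V)+r(c,V)=\sum_l r(g_l,V)\quad\text{for all }V.
\end{equation}
\item[c.] If the KGB obstruction vanishes, so does the Bertin obstruction.
\end{enumerate}
\end{prop}

\begin{proof}
The character $\nu_g=1_{\{1\}}^G-1_{\langle g\rangle}^G$ satisfies
$\langle\nu_g,V\rangle=r(g,V)$. So (\ref{eq:B}) says $a_\phi=\sum\nu_{g_l}$,
and (\ref{eq:K}) says $a_\phi+\nu_c=\sum\nu_{g_l}$. All these characters are
orthogonal to the trivial one, so each identity holds as soon as it holds on
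$G-\{1\}$. Put $S=\coprod_{g_l\ne1}G/\langle g_l\rangle$. Then (\ref{eq:B}) is
equivalent to $\#S^g=i(g)$ for all $g\ne1$, which proves (a). Likewise
(\ref{eq:K}) is equivalent to
\begin{equation}
\label{eq:fix}
\#S^g=i(g)+\#(G/C)^g\quad\text{for all }g\ne1.
\end{equation}

In (b) we may take the field of characteristic $0$ to be algebraically closed.
By Riemann's existence theorem \cite[XIII, Cor.~2.12]{SGA}, the tuples of
branch cycles of connected $G$-covers $X\to\PP^1$ are the generating tuples
with product $1$. For $V=1_H^G$, the Riemann--Hurwitz formula and (R3) give
\begin{align*}
2\,\mathrm{genus}(X/H)-2+2[G:H]&=\textstyle\sum_l r(g_l,V),\\
2\,\mathrm{genus}(Y/H)-2+2[G:H]&=f(V)+r(c,V).
\end{align*}
Thus the genera agree if and only if $\delta=a_\phi+\nu_c-\sum\nu_{g_l}$ is
orthogonal to every $1_H^G$. By Artin's induction theorem, the rational-valued
virtual character $\delta$ is a rational combination of the $1_H^G$. So this
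orthogonality means $\delta=0$, and (b) follows.

For (c), suppose (\ref{eq:fix}) holds. If $C=1$ there is nothing to prove.
Otherwise it suffices to find an orbit of $S$ isomorphic to $G/C$, and delete
it. Let $D$ be the centralizer of $c$ in $P$. Since $c$ fixes the cosets $hC$
with $h\in D$, we have $\#S^c\ge1+\#D$. The stabilizer of a point of $S^c$ is
cyclic and contains $C$, so it equals $C$ or contains some $ch$ with
$1\ne h\in D$. By (\ref{eq:fix}) and (R1), each such $ch$ fixes exactly one
point of $S$. This accounts for at most $\#D-1$ points, so some point has
stabilizer $C$.
\end{proof}

\section{The reduction to particular groups.}
\label{s:reduce}

By Proposition~\ref{prop:embed} of the Appendix, if $N\subset P$ is normal in
$G$, then every local action of $G/N$ is the quotient of a local action of $G$.
Taking $N=P$ shows that $G$ has a local action.

\begin{lemma}
\label{lem:tools}
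Let $N\subset P$ be normal in $G$.
\begin{enumerate}
\item[a.] If $G$ is a Bertin group, so is $G/N$.
\item[b.] Suppose $P/N$ is the additive group of a finite field $\F_q$, on
which $C$ acts through a faithful character $C\to\F_q^*$. Then $G$ has a local
action with $i(g)=2$ for all $g\in P-N$.
\item[c.] If $G$ is a Bertin group, each non-trivial element of $C$ has cyclic
centralizer in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), lift a given action of $G/N$ to $G$, and apply (\ref{eq:B}) to the
representations of $G/N$.

In (b), $G/N$ acts faithfully on $\PP^1_k$ by maps $y\mapsto\beta y+\alpha$.
At $\infty$ a translation sends $t=1/y$ to $t/(1+\alpha t)$, so
$\bar\imath=2$ on the non-trivial elements of $P/N$. Lift this local action to
$G$. On a coset $gN\subset P-N$ the function $i$ is at least $2$ and has mean
$2$, by (R1). Hence it equals $2$.

For (c), choose any local action, with $S$ as in Definition~\ref{dfn:main}. A
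non-trivial element of $C$ has exactly one fixed point in $S$. Its centralizer
fixes that point, and is therefore cyclic.
\end{proof}

We will use two classical results on a finite $p$-group $P$. A non-trivial
automorphism of order prime to $p$ acts non-trivially on $P/\Phi(P)$
(Burnside; \cite[Thm.~5.1.4]{Gor}). If $p=2$ and $P$ is non-abelian with
$\#P^{\rm ab}=4$, then $P$ is dihedral, semi-dihedral or generalized quaternion
(Taussky; \cite[Thm.~5.4.5]{Gor}).

\begin{prop}
\label{prop:reduce}
Let $G$ be a non-cyclic Bertin group. If $p$ is odd, $G$ is dihedral of order
$2p^n$. If $p=2$, then $G$ is $A_4$, $\SL_2(3)$, or a dihedral, semi-dihedral
or generalized quaternion $2$-group.
\end{prop}

\begin{proof}
The $\F_p[C]$-module $M=P/\Phi(P)$ is non-zero and semi-simple. We first show
that it has a simple quotient $W$ on which $C$ acts faithfully. This is clear
if $C=1$. Otherwise $c$ is not central in $G$, by Lemma~\ref{lem:tools}(c). So
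$C$ acts non-trivially on $P$, hence on $M$, and hence on some simple quotient
$W$. The group $W\rtimes C$ is then a non-abelian Bertin group. By
Lemma~\ref{lem:tools}(c) no non-trivial element of $C$ is central in it, so
$W$ is faithful.

Let $A=P^{\rm ab}$, and let $g\in A$ have non-zero image in a faithful simple
quotient $W$ of $M$. As $C$ is cyclic, $W$ is a finite field on which $C$ acts
by a faithful character. By Lemma~\ref{lem:tools}, $A\rtimes C$ is a Bertin
group and has a local action with $i(g)=2$. For the corresponding set $S$, the
group $A$ permutes the two points of $S^g$. So $g$ lies in a cyclic subgroup of
index at most $2$ in $A$. It generates this subgroup, since it is not a $p$-th
power in $A$. Thus
\begin{equation}
\label{eq:index}
[A:\langle g\rangle]\le2 .
\end{equation}

Suppose $A$ is cyclic. Then $P=A=\langle g\rangle$, so all of $G$ permutes
$S^g$. Hence $P$ lies in a cyclic subgroup of index at most $2$ in $G$. This
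subgroup is $P$, because $C$ acts faithfully on $P$. Since $G$ is not cyclic,
$\#C=2$, $p$ is odd, and $G$ is dihedral.

Suppose $A$ is not cyclic. By (\ref{eq:index}), $p=2$ and
$A\cong\Z/2^a\times\Z/2$ with $a\ge1$, so $\#M=4$. Either $C=1$, or $W=M$ and
$\#C=3$. In both cases every non-zero element of $M$ survives in some faithful
simple quotient. So (\ref{eq:index}) applies to $g=(0,1)$, and $\#A=4$. By
Taussky's theorem $P$ is dihedral (possibly of order $4$), semi-dihedral or
generalized quaternion. This settles the case $C=1$.

If $\#C=3$, then $C$ permutes the three subgroups of index $2$ in $P$
transitively. One of them is cyclic, so all are. Among the groups just listed,
only the Klein four group and $Q_8$ have this property. Hence $G$ is $A_4$ or
$Q_8\rtimes C\cong\SL_2(3)$.
\end{proof}

\section{Some groups which are not Bertin groups when $p=2$.}
\label{s:not}

\begin{lemma}
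\label{lem:Q8}
If $p=2$, neither $Q_8$ nor $\SL_2(3)$ is a Bertin group.
\end{lemma}

\begin{proof}
The elliptic curve $y^2+y=x^3$ has automorphism group $\SL_2(3)\supset Q_8$
\cite[Appendix~A]{Sil}. Consider the action of either group at the origin,
where $t=x/y$ is a uniformizer. The unique involution $z$ sends $(x,y)$ to
$(x,y+1)$. So $zt-t=x^{-2}$ and $i(z)=4$.

Suppose $S$ exists. Each of the three cyclic subgroups of order $4$ fixes at
least two points of $S$, by (R1). These three fixed sets lie in $S^z$, and they
are disjoint because stabilizers are cyclic. This gives $6\le\#S^z=4$, which is
absurd.
\end{proof}

\begin{lemma}
\label{lem:SD}
If $p=2$, a semi-dihedral group is not a Bertin group.
\end{lemma}

\begin{proof}
Write $G=\langle\tau,\sigma\rangle$, where $\tau$ has order $2^n\ge8$,
$z=\tau^{2^{n-1}}$, $\sigma^2=1$ and $\sigma\tau\sigma=z\tau^{-1}$. Put
$\Phi=\Phi(G)=\langle\tau^2\rangle$. Let $V$ be induced from a faithful
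character of $\langle\tau\rangle$. It is irreducible, and $z$ acts on it as
$-1$. The elements of $\sigma\Phi$ are involutions of trace $0$, and every
other non-trivial element has $z$ as a power. Hence $r(g,V)$ is odd exactly
when $g\in\sigma\Phi$.

Lemma~\ref{lem:tools}(b), with $N=\Phi$ and $q=4$, gives a surjection
$\rho:\Gamma\to G$ for which the three quadratic characters of $G$ have
conductor $2$. Choose $\mu:\Gamma\to\langle z\rangle$ with break $s$, an odd
integer so large that $\rho(\Gamma^s)=1$. The homomorphism $\mu\rho$ agrees
with $\rho$ modulo $\Phi$. It is therefore surjective, and the quadratic
characters still have conductor $2$. For $\mu\rho$ the break of $V$ is $s$, so
$f(V)=2(s+1)$ is even.

Suppose (\ref{eq:B}) holds for $\mu\rho$. Applied to the quadratic characters,
it says that any two non-trivial cosets of $\Phi$ together contain exactly two
of the $g_l$. So each contains exactly one. Then $\sum r(g_l,V)$ is odd, a
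contradiction.
\end{proof}

\section{Dihedral and quaternion groups: Conductors.}
\label{s:cond}

\begin{hyp}
\label{hyp:DQ}
The group $G=\langle\tau,\sigma\rangle$ has a subgroup $H=\langle\tau\rangle$
of order $p^n$ and index $2$, with $\sigma\tau\sigma^{-1}=\tau^{-1}$, and one
of the following holds.
\begin{enumerate}
\item[a.] (Dihedral case) $n\ge1$ and $\sigma^2=1$.
\item[b.] (Quaternion case) $p=2$, $n\ge3$ and $\sigma^2=\tau^{2^{n-1}}$.
\end{enumerate}
A local action of $G$ is given, and $L=E^H$.
\end{hyp}

Let $\epsilon$ be the non-trivial character of $G/H$, and put $d=f(\epsilon)$.
Then $d=1$ if $p$ is odd, and $d$ is even if $p=2$. Let $f_j$ be the conductor
over $L$ of a character $\chi$ of $H$ of order $p^j$. By (R2) it depends only
on $j$, and $0=f_0<f_1\le\dots\le f_n$. By (R3),
\begin{equation}
\label{eq:ind}
f(\Ind_H^G\chi)=f_j+d.
\end{equation}

\begin{prop}
\label{prop:parity}
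All the $f_j$ are even. In the quaternion case, $f_n\ge f_{n-1}+d$.
\end{prop}

For $p=2$ we need Artin--Schreier--Witt theory. Let $F$ be a field of Laurent
series over $k$, with normalized valuation $v_F$. A Witt vector
$a=(a_0,\dots,a_{j-1})\in W_j(F)$ defines a character $\chi_a$ of the absolute
Galois group of $F$ with values in $W_j(\F_2)=\Z/2^j$, by
$\chi_a(\gamma)=\gamma y-y$ where $\mathrm{Frob}(y)-y=a$. The map
$a\mapsto\chi_a$ is additive, and $\chi_{\mathrm{Frob}(a)}=\chi_a$. Put
\[
\wt_F(a)=\max\Bigl(0,\ \max_{0\le s<j}\bigl(-2^{j-1-s}v_F(a_s)\bigr)\Bigr).
\]
Call $a$ {\it reduced} if each $a_s$ is zero or has a pole of odd order. The
classical conductor formula is as follows.
\begin{enumerate}
\item[(W)] Every character with values in $\Z/2^j$ equals $\chi_a$ for some
reduced $a$. For any $a$ the break of $\chi_a$ is at most $\wt_F(a)$, with
equality if $a$ is reduced.
\end{enumerate}
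See \cite[Thm.~1.1]{Garuti} or \cite[\S2]{EK} for reduced vectors, and
\cite{Bry} or \cite[Thm.~3.2]{Kato} for the inequality.

\begin{lemma}
\label{lem:breaks}
Suppose $p=2$. Put $b=d-1$, and $u_j=f_j-1$ for $1\le j\le n$.
\begin{enumerate}
\item[a.] One has $u_j\ge2u_{j-1}$ for $j\ge2$.
\item[b.] If $u_j$ is even, then we are in the quaternion case, $j=n$, and
$u_n=2b$.
\item[c.] If $n\ge2$, then $u_2>b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi:H\to\Z/2^j$ be surjective, and write $\chi=\chi_a$ with
$a\in W_j(L)$ reduced. Since $2a=(0,a_0^2,\dots,a_{j-2}^2)$, the character
$2\chi$ is given by the reduced vector $(0,a_0,\dots,a_{j-2})$. Let $w$ be the
weight of this vector, so that $w=u_{j-1}$ if $j\ge2$, and $w=0$ if $j=1$. By
(W),
\[
u_j=\max(2w,\,-v_L(a_{j-1})).
\]
This proves (a).

Suppose $u_j$ is even, so that $u_j=2w>0$. We compare the trace
$a+\sigma a\in W_j(K)$ with the vector of norms
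\[
a'=(0,\ a_0\,\sigma a_0,\ \dots,\ a_{j-2}\,\sigma a_{j-2})\in W_j(K).
\]
Since $v_K(a_s\,\sigma a_s)=v_L(a_s)$, the vector $a'$ is reduced over $K$ and
$\wt_K(a')=w$.

Choose $\varpi$ in an algebraic closure of $L$ with
$v_L(\varpi)=2w/2^{j-1}$. Multiplication by its Teichm\"uller representative
is the additive map $x\mapsto(\varpi^{2^s}x_s)_s$ on Witt vectors. For
$x\in W_j(L)$, the result has integral components if and only if
$\wt_L(x)\le2w$. Reducing these components modulo the maximal ideal gives a
homomorphism
\[
\lambda:\{x\in W_j(L):\wt_L(x)\le2w\}\longrightarrow W_j(k),
\]
whose kernel consists of the $x$ with $\wt_L(x)<2w$. As $L/K$ is totally
wildly ramified, $\sigma\alpha/\alpha$ has residue $1$ for all $\alpha\in L^*$.
Therefore $\lambda(\sigma a)=\lambda(a)$ and $\lambda(a')=\lambda(2a)$, whence
$\lambda(a+\sigma a-a')=0$. Since $\wt_L=2\wt_K$ on $W_j(K)$, we get
$\wt_K(a+\sigma a-a')<w$. By (W), the character $\eta=\chi_{a+\sigma a}$ of
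$\Gamma$ is the sum of a character of break $w$ and one of smaller break. So
$\eta$ has break $w>0$.

We can also compute $\eta$ directly. Take $y\in W_j(E)$ with
$\mathrm{Frob}(y)-y=a$, so that $hy=y+\chi(h)$ for $h\in H$. Then
$y'=y+\sigma y$ satisfies $\mathrm{Frob}(y')-y'=a+\sigma a$, and
\[
hy'=hy+\sigma h^{-1}y=y'\quad(h\in H),\qquad \sigma y'=y'+\chi(\sigma^2).
\]
Since $\eta\ne0$, we have $\chi(\sigma^2)\ne0$. This happens only in the
quaternion case with $j=n$. Moreover $\eta$ has the same kernel as $\epsilon$,
so $w=b$. This proves (b).

For (c), let $V$ be induced from a character of $H$ of order $4$. It is a
faithful irreducible representation of the non-abelian $2$-group
$\bar G=G/\langle\tau^4\rangle$. Its break $s$ is thus the index of the last
non-trivial ramification group $\bar G^s$. That group is central
\cite[IV, Prop.~10]{corps}, so $\epsilon$ is trivial on it, and $s>b$. Now
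(\ref{eq:ind}) gives $u_2+b=2s>2b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parity}]
Let $p=2$. In the quaternion case $n\ge3$, so parts (a) and (c) of
Lemma~\ref{lem:breaks} give
\[
f_n-f_{n-1}=u_n-u_{n-1}\ge u_{n-1}\ge u_2\ge b+1=d .
\]
In particular $u_n>2b$. By part (b), all the $u_j$ are odd, in the quaternion
case as well as in the dihedral case.

Let $p$ be odd. Choose the uniformizer $t$ so that $\sigma t=-t$. For
$1\ne h\in H$, write $ht=t+\alpha t^{i(h)}+\cdots$ with $\alpha\ne0$. Then
\[
h^{-1}t=t-\alpha t^{i(h)}+\cdots,\qquad
\sigma h\sigma^{-1}t=t-(-1)^{i(h)}\alpha t^{i(h)}+\cdots,
\]
so $i(h)$ is even. By the first formula in (R2), applied to $H$, the rational
number $p^nf_j/2$ is an algebraic integer. Hence the integer $f_j$ is even.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}.}
\label{s:proof}

Proposition~\ref{prop:criterion}(c) gives (a)$\Rightarrow$(b).
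Proposition~\ref{prop:reduce} and Lemmas~\ref{lem:Q8} and~\ref{lem:SD} give
(b)$\Rightarrow$(c). The next three lemmas give (c)$\Rightarrow$(a), and so
finish the proof. In each we fix a local action and write down a tuple as in
Proposition~\ref{prop:criterion}(b).

\begin{lemma}
Cyclic groups are KGB groups.
\end{lemma}

\begin{proof}
If $P=1$, take $(c,c^{-1})$. Otherwise let $\#P=p^n$, and let $f_j$ be the
conductor of a character of $G$ of order $p^j$. Then $f_0=0$ and
$2\le f_1\le\dots\le f_n$. Form a list $g_1,\dots,g_m$ by taking $f_j-f_{j-1}$
generators of $P^{p^{j-1}}$ for $j=1,\dots,n$ in turn.

We may assume that $g_2\cdots g_m$ generates $P$. For $p=2$ this is automatic,
since $f_1$ is even. For odd $p$, replace $g_2$ by its inverse if necessary.
We may then take $g_1=(g_2\cdots g_m)^{-1}$.

The tuple $(cg_1,g_2,\dots,g_m,c^{-1})$ generates $G$ and has product $1$. Let
$\chi$ be a character of $G$ of degree one. If $\chi|_P$ has order $p^j>1$,
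both sides of (\ref{eq:K}) equal $f_j+r(c,\chi)$. If $\chi|_P$ is trivial, both
equal $2r(c,\chi)$.
\end{proof}

\begin{lemma}
The groups of Hypothesis~\ref{hyp:DQ} are KGB groups.
\end{lemma}

\begin{proof}
Use the notation of \S\ref{s:cond}. Put $e_j=f_j/2$, except that
$e_n=(f_n-d)/2$ in the quaternion case. By Proposition~\ref{prop:parity} these
are integers, with $0=e_0<e_1\le\dots\le e_n$. Begin the tuple with
$e_j-e_{j-1}$ copies of $\tau^{p^{j-1}}$ for $j=1,\dots,n$. Let
$V=\Ind_H^G\chi$, where $\chi$ has order $p^j$ and $0\le j\le n$. The entries
chosen so far contribute $2e_j$ to the right side of (\ref{eq:K}). An element
outside $H$ acts on $V$ with trace $0$ and square $\chi(\sigma^2)$. It
contributes $2$ in the quaternion case with $j=n$, and $1$ otherwise.

Suppose $p$ is odd, so that we may take $c=\sigma$. Append $\sigma$, and then
the element outside $H$ which makes the product $1$. This tuple generates $G$.
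By (\ref{eq:ind}), both sides of (\ref{eq:K}) equal $f_j+2$ for $V$ as above.
This suffices, since these $V$ and the trivial character span all characters
of $G$.

Suppose $p=2$, so that $c=1$. Let $\Phi=\langle\tau^2\rangle$. For each
non-trivial element $\gamma$ of the Klein four group $G/\Phi$, put
$m_\gamma=\bar\imath(\gamma)/2$. This is a positive integer by (R4). By (R2),
\begin{equation}
\label{eq:quad}
f(\psi)=\sum_{\psi(\gamma)=-1}m_\gamma
\end{equation}
for each quadratic character $\psi$ of $G$. Applied to $H/\Phi$, (R2) gives
$f_1=\bar\imath(\tau\Phi)$. So the tuple already has $e_1=m_{\tau\Phi}$ entries
in $\tau\Phi$. Append $m_\gamma$ elements of $\gamma$ for each of the two
cosets $\gamma$ outside $H$. By (\ref{eq:quad}) for $\psi=\epsilon$, this adds
$d$ entries.

Now (\ref{eq:K}) holds for the quadratic characters by (\ref{eq:quad}). For $V$
as above, its right side is $2e_n+2d$ in the quaternion case with $j=n$, and
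$2e_j+d$ otherwise. Either way this is $f_j+d=f(V)$. We have thus checked every
non-trivial irreducible representation.

Each quadratic character $\psi$ takes the value $(-1)^{f(\psi)}=1$ on the
product of the entries, so this product lies in $\Phi$. We make it $1$ by
changing the last entry within its coset of $\Phi$, which affects none of the
counts above. The tuple generates $G$, since it contains $\tau$ and an element
outside $H$.
\end{proof}

\begin{lemma}
If $p=2$, then $A_4$ is a KGB group.
\end{lemma}

\begin{proof}
The three involutions are conjugate, so by (R4) the function $i$ has the same
even value $2m>0$ on each. Take $m$ involutions, then $c$, and then the element
which makes the product $1$. This last element lies outside $P$, so it has
order $3$. The tuple generates $A_4$. Both sides of (\ref{eq:fix}) equal $2m$
at an involution and $2$ at an element of order $3$.
\end{proof}

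\section{Appendix: Extending local actions.}
\label{s:app}

\begin{prop}
\label{prop:embed}
Let $N\subset P$ be normal in $G$. Every continuous surjection
$\bar\rho:\Gamma\to G/N$ lifts to a continuous surjection $\Gamma\to G$.
\end{prop}

\begin{proof}
By induction on $\#N$ we may assume that $N$ is a minimal normal subgroup. It
is then elementary abelian and central in $P$. So $N$ is the additive group of
a field $\F_q\subset k$, on which $G$ acts through a character
$\kappa:G/P\to\F_q^*$. View $\kappa$ as a character of $\Gamma$ by means of
$\bar\rho$. Since $K$ has characteristic $p$, we have $H^2(\Gamma,N)=0$
\cite[II, \S2.2]{CG}. Hence $\bar\rho$ lifts to a homomorphism
$\rho:\Gamma\to G$.

Let $\xi$ be a $(\#C)$-th root of a uniformizer of $K$. By Kummer theory there
are arbitrarily large $s$ prime to $p$ such that
$\gamma(\xi^s)=\kappa(\gamma)\xi^s$ for all $\gamma\in\Gamma$. Choose $y$ with
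$y^q-y=\xi^{-s}$. Then $\beta(\gamma)=\kappa(\gamma)\gamma y-y$ lies in $\F_q$
and satisfies
$\beta(\gamma\gamma')=\beta(\gamma)+\kappa(\gamma)\beta(\gamma')$. Thus
$\gamma\mapsto\beta(\gamma)\rho(\gamma)$ is another lift of $\bar\rho$.

The extension $K(\xi,y)/K(\xi)$ has ramification break $s$. So for large $s$ it
is not among the finitely many subfields of the field cut out by $\bar\rho$.
Then $\beta(\gamma)\ne0$ for some $\gamma\in\ker\bar\rho$, and one of our two
lifts has an image $G'$ with $G'\cap N\ne1$. Since $G'N=G$ and $N$ is abelian,
$G'\cap N$ is normal in $G$. By minimality $N\subset G'$, and so $G'=G$.
\end{proof}

\end{document}
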